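\documentclass{amsart}
\usepackage{amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\theoremstyle{definition}
\newtheorem{conjecture}[subsection]{Conjecture}

\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\numberwithin{equation}{subsection}

\newcommand{\lra}{\longrightarrow}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\edim}{\operatorname{embdim}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\height}{\operatorname{height}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Tr}{\operatorname{tr}}
\newcommand{\ul}{\underline}

\begin{document}

\title[An ideal and its dual]{Torsion in the tensor product \\ of an ideal and its dual}
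\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{13C13, 13C14, 13D07, 13H15}

\keywords{Koszul homology, multiplicity, rigid ideal, tensor product, torsion}


\begin{abstract}
We give a short proof of the theorem of Huneke, Iyengar, and Wiegand on ideals $I$ in one-dimensional local rings for which $I\otimes_RI^*$ is torsionfree. The proof raises their bounds on the multiplicity, $8$ in general and $10$ for complete intersections, to $11$ for all rings.
\end{abstract}

\maketitle

\section{Introduction}

The questions considered here originate in a conjecture of Huneke and Wiegand~\cite{HW}:

\begin{conjecture}
\label{conj:HW}
A finitely generated torsionfree module $M$ over a one-dimensional Gorenstein local domain $R$ is free whenever $M\otimes_RM^*$ is torsionfree.
\end{conjecture}

As usual, $M^*$ stands for $\Hom_R(M,R)$, and a module is \emph{torsionfree} when every regular element of $R$ acts injectively on it.

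The conjecture holds over hypersurfaces~\cite{HW}. For ideals, Goto, Takahashi, Taniguchi, and Truong~\cite{GTTT} verified it in multiplicity at most $6$, and Huneke, Iyengar, and Wiegand~\cite[Theorem~1.3]{HIW} gave six conditions under which it holds. In general it is false: Christensen, Gerko, and Iyengar~\cite{CGI} and Pham~\cite{Pham} have recently exhibited two-generated ideals that violate it.

Our purpose is to give a simpler proof of the theorem of Huneke, Iyengar, and Wiegand. The argument yields the stronger statement below, in which $e(R)$ is the multiplicity of $R$, $\edim R$ is its embedding dimension, and $\nu(-)$ is the minimal number of generators. Smoothability is defined in \ref{ch:deformation}.

\begin{theorem}
\label{thm:main}
Let $R$ be a one-dimensional local ring, and let $I$ be a reflexive ideal that contains a regular element and for which $I\otimes_RI^*$ is torsionfree. Any one of the following conditions forces $I$ to be principal:
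\begin{enumerate}[\quad\rm(1)]
\item $\nu(I)+\nu(I^*)\le 5$;
\item $e(R)\le 11$;
\item $e(R)\le \edim R+2$;
\item $R=S/(\ul f)$, where $S$ is a Gorenstein local ring and $\ul f$ is a regular sequence, possibly empty, and the pair $(S,K)$ is smoothable, where $K$ is the preimage of $I$;
\item $R$ is a complete intersection, $\edim R\le 3$, and $R/I$ is Gorenstein.
\end{enumerate}
\end{theorem}

Part (1) is Proposition~\ref{prp:five}, parts (2) and (3) follow from Theorem~\ref{thm:multiplicity}, and parts (4) and (5) are Theorems~\ref{thm:smoothable} and \ref{thm:three}.

All six conditions of \cite[Theorem~1.3]{HIW} are covered. The case where $I$ and $I^*$ are both two-generated falls under (1). Rings with $e(R)\le 8$ and complete intersections with $e(R)\le 10$ fall under (2), and Gorenstein rings of minimal multiplicity under (3). Smoothable pairs over complete intersections fall under (4), whether one smooths $(R,I)$ or its lift to a regular ring. The sixth condition is (5).

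The proof in \cite{HIW} uses a periodic resolution, a result of Bass on endomorphism rings, theorems of Watanabe and Buchweitz on linkage, and a case analysis in multiplicities $9$ and $10$. None of these is needed here. Besides textbook facts on multiplicities and canonical modules we use only the Buchsbaum--Eisenbud structure theorem, and that only for (5).

Two recent results overlap with Theorem~\ref{thm:main}. Garc\'\i a-S\'anchez, Jafari, and Ojeda~\cite{GJO} treat monomial ideals in Gorenstein numerical semigroup rings of multiplicity at most $9$, a case contained in (2). In \cite{CGI} a theorem of Neubauer and Saltman~\cite{NS} on commuting matrices is used to settle Conjecture~\ref{conj:HW} for all ideals when $\edim R\le 3$, provided $R/(u)$ contains its residue field for some minimal generator $u$ of the maximal ideal. For such domains this goes further than (5), but (5) requires neither a domain nor a coefficient field.

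Section~\ref{sec:trace} contains the length criterion on which the whole proof rests. In Section~\ref{sec:small} we check the criterion by means of the Koszul complex on three elements. This is the main new step: it excludes the case $\{\nu(I),\nu(I^*)\}=\{2,3\}$, which is the only obstacle in multiplicities $9$, $10$, and $11$. Section~\ref{sec:smoothable} checks the criterion for smoothable ideals, and Section~\ref{sec:three} applies the same semicontinuity argument to Pfaffians. The counting argument in Lemma~\ref{lem:count} and the two lemmas of Section~\ref{sec:smoothable} are adapted from \cite{HIW}, and we prove them in full.

\section{The trace ideal}
\label{sec:trace}

Rings are commutative and noetherian, modules are finitely generated, and $\lambda(-)$ denotes length. The letter $R$ is reserved for a one-dimensional local ring, with maximal ideal $\fm$ and total ring of fractions $Q(R)$.

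\subsection{Multiplicities}
\label{ch:mult}
Let $B$ be a local ring and $\ul x=x_1,\dots,x_t$ a sequence generating a proper ideal of finite colength. For a $B$-module $M$, write $e(\ul x;M)$ for the alternating sum of the lengths of the Koszul homology modules $H_i(\ul x;M)$. We use the following facts from \cite[Section~4.7]{BH}.
\begin{enumerate}[\quad\rm(a)]
\item If $t>\dim B$, then $e(\ul x;M)=0$.
\item If $t=\dim B$, then $e(\ul x;M)=\sum_\fp\lambda(M_\fp)\,e(\ul x;B/\fp)$, where $\fp$ runs over the primes with $\dim B/\fp=t$. Each $e(\ul x;B/\fp)$ is positive.
\item One has $e(\ul x;M)\le\lambda(M/\ul xM)$, with equality if $\ul x$ is regular on $M$.
\end{enumerate}
When $R$ is Cohen-Macaulay, it follows that a torsionfree $R$-module $X$ of rank $r$ satisfies
\begin{equation}
\label{eq:gens}
\nu(X)\le r\,e(R)\,.
\end{equation}
Indeed, after enlarging the residue field there is a parameter $x$ with $e(x;R)=e(R)$, and then $\nu(X)\le\lambda(X/xX)=e(x;X)=r\,e(R)$.

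\subsection{Inverses}
\label{ch:inverse}
Let $I$ be an ideal of $R$ containing a regular element $a$. If $I$ is proper, then $R$ is Cohen-Macaulay and $R/I$ has finite length. We identify $I^*$ with
\[
I^{-1}=\{\alpha\in Q(R)\mid \alpha I\subseteq R\}\,,
\]
so that $I$ is reflexive precisely when $I=\{\beta\in Q(R)\mid \beta I^{-1}\subseteq R\}$. The \emph{trace} of $I$ is the ideal $\Tr(I)=II^{-1}$. Since $R$ is local, $\Tr(I)=R$ if and only if $I$ is principal.

When $I$ is reflexive, $aI^{-1}$ is a reflexive ideal containing $a$. It is isomorphic to $I^*$, its dual is isomorphic to $I$, and it is principal if and only if $I$ is. This allows us to interchange $I$ and $I^*$.

\begin{lemma}
\label{lem:criterion}
Let $I$ be an ideal of $R$ that contains a regular element and for which $I\otimes_RI^*$ is torsionfree. Then
\[
I\otimes_RI^{-1}\cong\Tr(I)\qquad\text{and}\qquad I\otimes_R(I^{-1}/R)\cong\Tr(I)/I\,.
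\]
In particular, $I$ is principal if $\lambda\big(I\otimes_R(I^{-1}/R)\big)\ge\lambda(R/I)$.
\end{lemma}

\begin{proof}
Multiplication $I\otimes_RI^{-1}\to\Tr(I)$ is onto and becomes bijective over $Q(R)$. Its kernel is therefore torsion, and hence zero. Tensoring $R\to I^{-1}\to I^{-1}/R\to0$ with $I$ now gives the second isomorphism. The inequality thus reads $\lambda(\Tr(I)/I)\ge\lambda(R/I)$, which forces $\Tr(I)=R$.
\end{proof}

\begin{remark}
For Gorenstein rings this criterion is \cite[Corollary~6.3]{HIW}, where it is derived from a formula for the length of $\Ext^1_R(I,I)$ and the endomorphism ring of $I$. We need it for all rings in the next section.
\end{remark}

\section{Few generators and small multiplicity}
\label{sec:small}

For two-generated $I$ and $I^*$, the next result is \cite[Proposition~3.1]{HIW}; see also \cite{Herzinger}. The use of the Euler characteristic to control the middle Koszul homology of an ideal of deviation two is familiar from work of Avramov and Herzog~\cite{AH}.

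\begin{proposition}
\label{prp:five}
Let $I$ be a reflexive ideal of $R$ that contains a regular element and for which $I\otimes_RI^*$ is torsionfree. If $\nu(I)+\nu(I^*)\le5$, then $I$ is principal.
\end{proposition}

\begin{proof}
Suppose $I$ is not principal. Then neither is $I^*$, so by \ref{ch:inverse} we may assume that $\nu(I^*)=2$ and $\nu(I)\le3$.

Let $a\in I$ be regular. By prime avoidance the ideal $aI^{-1}$ has a minimal generator that is regular, so $I^{-1}$ has a minimal generator $f$ that is a unit of $Q(R)$. Replacing $I$ by the isomorphic ideal $fI$, we arrange that $1$ is a minimal generator of $I^{-1}$. Then $I^{-1}/R$ is cyclic, and its annihilator is $I$ because $I$ is reflexive. Thus
\begin{equation}
\label{eq:cyclic}
I^{-1}/R\cong R/I\qquad\text{and}\qquad I\otimes_R(I^{-1}/R)\cong I/I^2\,.
\end{equation}

Write $I=(a_1,a_2,a_3)$, allowing redundancy, and let $H_i$ be the homology of the Koszul complex on these elements:
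\[
0\lra R\lra R^3\lra R^3\lra R\lra0\,.
\]
In a suitable basis the leftmost map sends $1$ to $v=(a_1,a_2,a_3)$. Clearly $H_0=R/I$ and $H_3=0$. The complex becomes exact over $Q(R)$, so the cycles of degree two are the vectors $\alpha v$, with $\alpha\in Q(R)$, that lie in $R^3$. They form the module $I^{-1}v$, and hence $H_2\cong I^{-1}/R\cong R/I$. The Euler characteristic is zero by \ref{ch:mult}(a), so
\[
\lambda(H_1)=\lambda(H_0)+\lambda(H_2)=2\lambda(R/I)\,.
\]
The Koszul relations have their coefficients in $I$, so there is an exact sequence
\[
H_1\lra(R/I)^3\lra I/I^2\lra0\,.
\]
Therefore $\lambda(I/I^2)\ge\lambda(R/I)$. By \eqref{eq:cyclic} and Lemma~\ref{lem:criterion} the ideal $I$ is principal, a contradiction.
\end{proof}

To pass from generators to multiplicities we use the rank one case of the argument for \cite[Proposition~3.4]{HIW}, which builds on that for \cite[Theorem~1.4]{GTTT}.

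\begin{lemma}
\label{lem:count}
Let $I$ be a proper ideal of $R$ containing a regular element, and set $n=\nu(I)$. Every ideal $J$ containing $\Tr(I)$ satisfies
\[
n\,\nu(J)\le\nu(I^*)+(n-1)\,e(R)\,.
\]
\end{lemma}

\begin{proof}
Let $v\in R^n$ be a vector whose entries generate $I$. Since $\Tr(I)\subseteq J\subseteq R$, an element $\alpha\in Q(R)$ satisfies $\alpha v\in J^{\oplus n}$ if and only if $\alpha\in I^{-1}$. Thus $X=J^{\oplus n}/I^{-1}v$ embeds in $Q(R)^n/Q(R)v$. As $v$ is unimodular over $Q(R)$ and $J$ contains a regular element, $X$ is torsionfree of rank $n-1$. It remains to combine the inequality $\nu(J^{\oplus n})\le\nu(I^{-1})+\nu(X)$ with \eqref{eq:gens}.
\end{proof}

\begin{theorem}
\label{thm:multiplicity}
Let $I$ be a reflexive ideal of $R$ that contains a regular element and for which $I\otimes_RI^*$ is torsionfree. If $I$ is not principal, then
\[
e(R)\ge12\qquad\text{and}\qquad e(R)\ge\edim R+3\,.
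\]
\end{theorem}

\begin{proof}
Put $e=e(R)$, $n=\nu(I)$, and $s=\nu(I^*)$. By \ref{ch:inverse} we may assume $2\le n\le s$. Proposition~\ref{prp:five} gives $n+s\ge6$, so either $n=2$ and $s\ge4$, or $s\ge n\ge3$.

By Lemma~\ref{lem:criterion} one has $\nu(\Tr(I))=ns$, so Lemma~\ref{lem:count} with $J=\Tr(I)$ reads $n^2s\le s+(n-1)e$. Hence
\[
e\ge(n+1)s\ge12\,.
\]
Since $I$ is not principal, Lemma~\ref{lem:count} also applies with $J=\fm$, and it gives
\[
n(e-\edim R)\ge e-s\ge ns\,.
\]
Thus $e-\edim R\ge s\ge3$.
\end{proof}

\begin{remark}
The counterexample in \cite{CGI} has $\nu(I)=2$, $\nu(I^*)=6$, and $e(R)=24$. The least multiplicity of a ring over which Conjecture~\ref{conj:HW} fails for an ideal therefore lies between $12$ and $24$.
\end{remark}

\section{Deformations}
\label{sec:smoothable}

Over a Gorenstein ring, the inequality in Lemma~\ref{lem:criterion} has an analogue in every dimension. In this section we show that it passes to quotients by regular sequences and to specializations, following \cite[Proposition~6.10]{HIW}.

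\subsection{A length inequality}
\label{ch:inequality}
A Cohen-Macaulay quotient $B$ of a Gorenstein local ring has a canonical module $\omega_B$, whose formation commutes with localization and with reduction modulo a regular sequence. When $B$ is artinian, $\lambda(\omega_B)=\lambda(B)$. See \cite[Sections~3.2 and 3.3]{BH}.

By a \emph{pair} $(S,K)$ we mean a Gorenstein local ring $S$ and a proper ideal $K$ of finite colength. The module $K\otimes_S\omega_{S/K}$ is Buchweitz's twisted conormal module~\cite{Buchweitz}, and the inequality of interest is
\begin{equation}
\label{eq:star}
\lambda(K\otimes_S\omega_{S/K})\ge(\dim S)\,\lambda(S/K)\,.
\end{equation}
It holds, with equality, if $K$ is generated by a regular sequence, because $K/K^2$ is then free of rank $\dim S$ over $S/K$.

For a pair $(R,I)$ with $\dim R=1$ one has $\omega_{R/I}\cong\Ext^1_R(R/I,R)\cong I^{-1}/R$. In this case \eqref{eq:star} is exactly the inequality in Lemma~\ref{lem:criterion}.

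\begin{lemma}
\label{lem:descent}
Let $(S,K)$ be a pair and $\ul f=f_1,\dots,f_c$ a regular sequence in $K$. If $(S,K)$ satisfies \eqref{eq:star}, then so does $(S/(\ul f),K/(\ul f))$.
\end{lemma}

\begin{proof}
Both pairs have the same quotient ring $S/K$. Tensoring the exact sequence $S^c\to K\to K/(\ul f)\to0$ with $\omega_{S/K}$ shows that the left side of \eqref{eq:star} drops by at most $c\,\lambda(S/K)$. The right side drops by exactly this amount.
\end{proof}

\subsection{Smoothable pairs}
\label{ch:deformation}
A \emph{deformation} of a pair $(S,K)$ consists of a local ring $P$ and an ideal $L$ with the following property: for some sequence $\ul x$ that is regular on both $P$ and $P/L$, there is an isomorphism $P/(\ul x)\cong S$ carrying the image of $L$ onto $K$. The pair is \emph{smoothable} if it has a deformation in which $L_\fp$ is generated by a regular sequence for every associated prime $\fp$ of $P/L$.

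In any deformation, $P$ is Gorenstein and $P/L$ is Cohen-Macaulay with $\ul x$ as a system of parameters. In particular $(P_\fp,L_\fp)$ is a pair for each minimal prime $\fp$ of $L$.

\begin{lemma}
\label{lem:specialize}
Let $(P,L)$ be a deformation of a pair $(S,K)$. If $(P_\fp,L_\fp)$ satisfies \eqref{eq:star} for every minimal prime $\fp$ of $L$, then $(S,K)$ satisfies \eqref{eq:star}.
\end{lemma}

\begin{proof}
Put $B=P/L$, $M=L\otimes_P\omega_B$, and $d=\dim S$, and let $t$ be the length of the sequence $\ul x$. Since $P$ and $B$ are Cohen-Macaulay, every minimal prime $\fp$ of $L$ has $\dim P/\fp=t$ and $\dim P_\fp=d$. The hypothesis thus says that $\lambda(M_\fp)\ge d\,\lambda(B_\fp)$.

As $\ul x$ is regular on $P$ and on $B$, one has $\Tor^P_1(P/(\ul x),B)=0$, so $L/\ul xL\cong K$. Consequently $M/\ul xM\cong K\otimes_S\omega_{S/K}$. Applying \ref{ch:mult}(b) and (c) to the $B$-modules $M$ and $B$, we get
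\begin{align*}
\lambda(K\otimes_S\omega_{S/K})&\ge e(\ul x;M)=\sum_\fp\lambda(M_\fp)\,e(\ul x;P/\fp)\\
&\ge d\sum_\fp\lambda(B_\fp)\,e(\ul x;P/\fp)=d\,e(\ul x;B)=d\,\lambda(S/K)\,.\qedhere
\end{align*}
\end{proof}

\begin{theorem}
\label{thm:smoothable}
Suppose $R=S/(\ul f)$, where $S$ is a Gorenstein local ring and $\ul f$ is a regular sequence, possibly empty. Let $I$ be a proper ideal of $R$ that contains a regular element, and let $K$ be its preimage in $S$. If $(S,K)$ is smoothable and $I\otimes_RI^*$ is torsionfree, then $I$ is principal.
\end{theorem}

\begin{proof}
Ideals generated by regular sequences satisfy \eqref{eq:star}, so $(S,K)$ does, by Lemma~\ref{lem:specialize}. Hence so does $(R,I)$, by Lemma~\ref{lem:descent}, and Lemma~\ref{lem:criterion} applies.
\end{proof}

\section{Embedding dimension three}
\label{sec:three}

It remains to verify \eqref{eq:star} for Gorenstein ideals of height three. This case of the inequality is known: in \cite{HIW} it is obtained by linkage, and the conormal modules of such ideals were studied by Herzog~\cite{Herzog}. We deduce it from Lemma~\ref{lem:specialize} by perturbing an alternating matrix, a device that goes back at least to Kleppe~\cite{Kleppe}.

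\subsection{Pfaffians}
\label{ch:pfaffians}
Let $P$ be a regular local ring, $n\ge3$ an odd integer, and $\varphi$ an alternating $n\times n$ matrix with entries in the maximal ideal. Write $\Pf(\varphi)$ for the ideal generated by the $n$ Pfaffians of order $n-1$. With suitable signs on these generators, each column of $\varphi$ is a relation among them. The theorem of Buchsbaum and Eisenbud~\cite{BE}, see also \cite[Theorem~3.4.1]{BH}, asserts the following.
\begin{enumerate}[\quad\rm(a)]
\item If $\height\Pf(\varphi)\ge3$, then the height is $3$ and $P/\Pf(\varphi)$ is Gorenstein.
\item Every ideal $K$ of height three with $P/K$ Gorenstein equals $\Pf(\varphi)$ for some such matrix $\varphi$ of size $n=\nu(K)$.
\end{enumerate}

\begin{proposition}
\label{prp:pfaffian}
Every pair $(S,K)$ with $S$ regular of dimension three and $S/K$ Gorenstein satisfies \eqref{eq:star}.
\end{proposition}

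\begin{proof}
We induct on $n=\nu(K)$, over all such pairs. If $n=3$, then $K$ is generated by a regular sequence, so assume $n>3$ and write $K=\Pf(\varphi)$ as in \ref{ch:pfaffians}(b). Let $X$ be the alternating $n\times n$ matrix whose $N=\binom n2$ entries above the diagonal are indeterminates $\ul x$. With $\fn$ the maximal ideal of $S$, set
\[
P=S[\ul x]_{(\fn,\ul x)}\qquad\text{and}\qquad L=\Pf(\varphi+X)\,.
\]
Reduction modulo $\ul x$ maps $L$ onto $K$. Hence $\dim P/L\le N$, that is, $\height L\ge3$. By \ref{ch:pfaffians}(a) the ring $P/L$ is Gorenstein of dimension $N$, and so the system of parameters $\ul x$ is regular on it. Thus $(P,L)$ is a deformation of $(S,K)$.

Let $\fp$ be a minimal prime of $L$. Then $P_\fp$ is regular of dimension three and $P_\fp/L_\fp$ is Gorenstein. The entries of $\varphi+X$ generate an ideal of $P$ with quotient $S$, hence of height $N>3$, so one of them lies outside $\fp$. The column containing that entry is a relation among the $n$ generators of $L_\fp$ in which some coefficient is a unit. Therefore $\nu(L_\fp)<n$, and $(P_\fp,L_\fp)$ satisfies \eqref{eq:star} by induction. Lemma~\ref{lem:specialize} completes the proof.
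\end{proof}

\begin{theorem}
\label{thm:three}
Suppose $R$ is a complete intersection with $\edim R\le3$. Let $I$ be a proper ideal that contains a regular element and has $R/I$ Gorenstein. If $I\otimes_RI^*$ is torsionfree, then $I$ is principal.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:criterion} it suffices to prove \eqref{eq:star} for $(R,I)$. That inequality involves only $R/I$ and $I/I^2$, so we may assume $R$ is complete. Then $R=S/(f_1,f_2)$, with $S$ regular of dimension three and $f_1,f_2$ a regular sequence; one adjoins variables if $\edim R<3$. The preimage of $I$ in $S$ satisfies \eqref{eq:star} by Proposition~\ref{prp:pfaffian}, and so $I$ does by Lemma~\ref{lem:descent}.
\end{proof}

\end{document}
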